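# How Many Fields Does Kriging Need? Exact Minimax Regret for Anisotropic and Axially Symmetric Random Fields on the Sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the reconstruction of a random field on the sphere from $m$ noisy measurements, when its mean and covariance must be learned from $n$ other fields measured at $r$ points each. Performance is measured by the regret, the excess mean squared error over kriging with the true moments. For fields with Sobolev paths of order $q>1$, we determine the minimax regret up to constants for all $(n,r,m)$, both for arbitrary covariances and for axially symmetric ones. The regret is negligible exactly when $n\gg m^{1/(q+1)}(1+m/r)^2$ in the first case, and exactly when $n\gg m^{1/(2q+2)}(1+m/r)^2$ in the second. The two models have different rate exponents, produced by different least favourable covariances. Both rates are attained by kriging with a positive semi-definite covariance that solves a convex program. We assume neither Gaussianity nor any condition on eigengaps.

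**Keywords:** axial symmetry, functional data analysis, kriging, minimax regret, sparse sampling, spherical random field.

## 1. Introduction

Functional data analysis (FDA) treats each observational unit as a random function. In the geosciences these functions are fields on the globe, and each is seen only at scattered sites. The standard model is

$$W_{ij}=X_i(U_{ij})+\epsilon_{ij},\tag{1}$$

with latent fields $X_i$ on $\mathbb S^2$, random locations $U_{ij}$ and measurement errors $\epsilon_{ij}$. Caponera, Fageot, Simeoni and Panaretos [2] showed how to estimate the mean and covariance from such data without assuming isotropy. One of their motivations was kriging without a parametric model, in which each field is mapped from its own measurements using the learned covariance. They did not analyse this last step.

We determine how well that step can be done by any method. Suppose, for instance, that every field has Sobolev smoothness $q>1$ and is measured at $r$ points. Kriging with the true moments has worst-case risk of order $r^{-q/(q+1)}$. We prove that the smallest possible worst-case excess over the kriging risk is of order

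$$r^{-\frac q{q+1}}\min\Big\{1,\Big(\frac{r^{1/(q+1)}}n\Big)^{\frac q{q+1}}\Big\}\qquad\text{or}\qquad r^{-\frac q{q+1}}\min\Big\{1,\Big(\frac{r^{1/(2q+2)}}n\Big)^{\frac{4q+2}{4q+5}}\Big\},$$

according as the covariance is arbitrary or axially symmetric. Our main theorem also allows the new field to be sampled more or less densely than the training fields.

**Related Work in FDA.** Prediction with estimated moments is the core of the PACE method of Yao, Müller and Wang [19]. The sharp theory since then has concerned the ingredients of the predictor. The $L^2$ rates for the covariance in [1, 2] were sharpened by Gupta and Sriperumbudur [9] and by Chang and Hu [4]. Yan and Yao [18] obtained minimax rates for eigenfunctions of growing index. Such results do not determine the regret, because kriging inverts the covariance (Remark 4).

The closest analysis of the predictor that we know is by Gajardo, Dai and Müller [7], for curves. For a densely observed new subject they assume distinct eigenvalues, and they require $m$ times the uniform rate of the smoothers to vanish. This forces $n\gg m^2$. We know of no published minimax theory for the regret in model (1).

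**Related Work in Spatial Statistics.** Stein [15] and Kirchner and Bolin [11] give conditions under which a fixed, misspecified covariance is asymptotically harmless. Putter and Young [13] treat estimated covariances under a contiguity condition, which they verify in parametric models. Axial symmetry, introduced by Jones [10], is the usual compromise between isotropy and full generality for global data [3, 16].

**Likelihood Methods for Covariance Estimation.** Our predictor is a linear empirical Bayes rule in the sense of Efron and Morris [6]. It is built on a Gaussian likelihood criterion for spherical harmonic coefficients. The proofs borrow several devices:

- the leave-one-out formula for kriging [5];
- the symmetrised Stein loss for constrained likelihood estimators [14], and the midpoint argument for convex classes [17];
- the variational approach to lower tails of random matrices [12];
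- the use of positivity on dyadic frequency blocks, as in [4];
- the van Trees method [8].

**Contributions.**

- *Exact rates.* We give upper and lower bounds that match, without logarithmic factors, for all $n$, $r$ and $m$.
- *The value of symmetry.* Axial symmetry reduces the number of comparably sampled fields needed for efficient kriging to its square root. It also changes the rate exponent and the least favourable covariances.
- *Learning from sparser data.* Fields with as few as two measurements suffice to learn to krige arbitrarily dense data. The exact price is a factor $(1+m/r)^2$ in the number of fields.
- *A convex estimator.* One convex program attains the rates in both models. The mean and the noise variance are unknown.

**Outline.** Section 2 fixes notation. Section 3 presents the model and the predictor. Section 4 states the results, and Section 5 proves them.

## 2. Mathematical Background

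We write $\|\cdot\|$ for the $L^2$ norm under the uniform probability measure on $\mathbb S^2$, and $|\cdot|$ for Euclidean norms. For random elements, $\|\xi\|_p=(\mathbb E|\xi|^p)^{1/p}$. The operator, Frobenius and Schatten norms are $\|\cdot\|_{\rm op}$, $\|\cdot\|_F$ and $\|\cdot\|_{S_p}$.

### 2.1. Sobolev Spaces on $\mathbb S^2$

Let $(\phi_k)$ be the orthonormal real spherical harmonics, listed by increasing degree. Let $P_\ell$ be the projection onto degrees less than $\ell$. The addition theorem gives

$$\sum_{\deg k<\ell}\phi_k(u)^2=\ell^2 .\tag{2}$$

Fix $q>1$. Put $D_k=(1+l(l+1))^q$ when $\deg k=l$, and $\|f\|_{\mathcal H_q}^2=\sum_kD_k\langle f,\phi_k\rangle^2$. Then

$$\|f-P_\ell f\|\le\ell^{-q}\|f\|_{\mathcal H_q},\qquad \|f\|_\infty\lesssim\|f\|_{\mathcal H_q}.\tag{3}$$

Given $\ell$, let $\phi(u)\in\mathbb R^{\ell^2}$ collect the harmonics of degree less than $\ell$, and let $D$ be the corresponding diagonal matrix. A matrix $G$ defines the kernel $G(u,v)=\phi(u)^TG\phi(v)$, whose diagonal is $\operatorname{dg}G(u)=G(u,u)$. If $G\succeq0$ is supported on degrees at least $l$, then Cauchy–Schwarz and (2) give

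$$0\le\operatorname{dg}G(u)\le\operatorname{tr}(DG)\sum_{\deg k\ge l}D_k^{-1}.\tag{4}$$

### 2.2. Axial Symmetry and Sectors

We treat two models together, indexed by $\kappa\in\{1,2\}$.

- For $\kappa=1$, *invariant* means invariant under rotations about the polar axis, applied to both arguments in the case of a kernel. A *sector* consists of all harmonics of order $\pm j$, for a given $j\ge0$.
- For $\kappa=2$, every function and kernel is called invariant, and all harmonics form a single sector.

In both cases, invariant matrices are block diagonal over sectors. Each sector contains at most $2\ell^\kappa$ harmonics of degree less than $\ell$, and at most $\ell^{2-\kappa}$ sectors contain any such harmonic.

## 3. Model and Estimation Methodology

Let $X_0,\dots,X_n$ be independent copies of a field $X$ with mean $\mu$ and covariance $C$. We observe (1) with $j\le r$ for the training fields $i=1,\dots,n$, and with $j\le m$ for the new field $i=0$. The locations are i.i.d. uniform. The errors are i.i.d. and centred, with variance $\sigma^2$. Fields, locations and errors are independent.

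Let $\mathbf U,\mathbf W$ be the data on $X_0$. The best affine predictor of $X_0$ is the kriging predictor

$$X_0^*=\mu+C(\cdot,\mathbf U)\,[C(\mathbf U,\mathbf U)+\sigma^2I]^{-1}(\mathbf W-\mu(\mathbf U)).\tag{5}$$

The *regret* of a predictor $\hat X$, which may be any measurable function of all the data, is

$$\operatorname{Reg}(\hat X)=\mathbb E\|\hat X-X_0\|^2-\mathbb E\|X_0^*-X_0\|^2 .$$

**Definition 1.** Fix $q>1$, $M>0$, $0<\sigma_0\le\sigma_1$, and constants $B_p\ge\sqrt p$ for $p\ge2$. Let $\Pi_\kappa$ be the collection of models such that:

1. $\mathbb E\|X\|^2_{\mathcal H_q}\le M$ and $\sigma_0\le\sigma\le\sigma_1$;
2. $\|\langle X-\mu,f\rangle\|_p\le B_p\|\langle X-\mu,f\rangle\|_2$ and $\|\epsilon_{11}\|_p\le B_p\sigma$, for all $f\in L^2$ and $p\ge2$;
3. $\mu$ and $C$ are invariant.

Condition 2 holds for all Gaussian models, and condition 3 is void for $\kappa=2$. Define

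$$\ell_*=m^{\frac1{2q+2}},\qquad \eta_i=\frac{\ell_*^\kappa}n\Big(\frac mr\Big)^i\quad(i=0,1,2),\qquad \delta=\eta_0+\eta_1^{\gamma_1}+\eta_2^{\gamma_2},\tag{6}$$

where

$$\gamma_1=\frac{2q}{2q+\kappa},\qquad \gamma_2=\begin{cases}\dfrac q{q+1},&\kappa=2,\\[2mm]\dfrac{4q+2}{4q+5},&\kappa=1.\end{cases}$$

Note that $\gamma_2\le\gamma_1$. Put $\ell_a=2^a\lceil\ell_*\rceil$ for $a\ge0$.

Let $\delta_0<1/2$ be a small constant depending only on the class. If $\delta>\delta_0$, we ignore the training data and use the projection estimator

$$\hat X=\frac1m\sum_jW_{0j}\sum_{\deg k<\ell_0}\phi_k(U_{0j})\phi_k .$$

Otherwise, set $A=\lceil\log_2\delta^{-1/(2q)}\rceil$ and $\ell=\ell_A$. Let $\mathcal T$ be the orthogonal projection onto invariant functions of degree less than $2\ell$. Its rank is at most $(2\ell)^\kappa$. Split the training fields into two halves and proceed as follows.

**Mean.** Let $\tilde\mu$ be the average of $W_{ij}\mathcal T(\cdot,U_{ij})$ over the first half. Let $\hat\mu$ be its $L^2$ projection onto the ball $\{\|f\|_{\mathcal H_q}\le2\sqrt M\}$. The function $\hat\mu$ is invariant. In the next two steps we use the second half only, with $W_{ij}$ replaced by $W_{ij}-\hat\mu(U_{ij})$.

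**Covariance.** Let $\bar Y$ be the average of the $\ell^2\times\ell^2$ matrices

$$Y_i=\frac1{r(r-1)}\sum_{j\ne j'}W_{ij}W_{ij'}\,\phi(U_{ij})\phi(U_{ij'})^T .$$

With $\mathcal G=\{G\succeq0:\ G\text{ invariant},\ \operatorname{tr}(DG)\le9M\}$, define

$$\hat R=\operatorname*{arg\,min}_{G\in\mathcal G}\ \operatorname{tr}\big[(G+I/m)^{-1}(\bar Y+I/m)\big]+\log\det(G+I/m).\tag{7}$$

This is a convex program in $\Omega=(G+I/m)^{-1}$. The criterion is strictly convex in $\Omega$. The constraints say that $\Omega$ is invariant, that $0\prec\Omega\preceq mI$, and that the convex function $\operatorname{tr}(D\Omega^{-1})$ is at most $9M+\operatorname{tr}(D)/m$. A minimiser exists by compactness, and it is unique.

**Nugget.** Let $\ell'$ be the least integer with $\ell'^2\ge m$ and $9M\sum_{\deg k\ge\ell'}D_k^{-1}\le\sigma_0^2/2$, so that $\ell'^2\asymp m$. Let $Q$ be the coordinate projection onto degrees at least $\ell'$; it is zero if $\ell'\ge\ell$. Put

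$$\hat N=\operatorname*{average}_{i,j}\big\{W_{ij}^2\,\mathcal T(\cdot,U_{ij})\big\}-\mathcal T\operatorname{dg}(\bar Y-Q\bar YQ).\tag{8}$$

Let $\nu$ be the function $\hat N-\operatorname{dg}(Q\hat RQ)$, clipped pointwise to $[\sigma_0^2/2,\,2\sigma_1^2]$. It absorbs the high-frequency variance that $\hat R$ misses.

**Prediction.** Finally, set

$$\hat X=\hat\mu+\hat R(\cdot,\mathbf U)\,[\hat R(\mathbf U,\mathbf U)+\operatorname{diag}\nu(\mathbf U)]^{-1}(\mathbf W-\hat\mu(\mathbf U)).\tag{9}$$

## 4. Minimax Theory

Constants in $\lesssim$ and $\asymp$ depend only on the parameters of Definition 1, and on a moment order when one is named.

### 4.1. The Minimax Regret

**Theorem 2.** *Let $\kappa\in\{1,2\}$. For all $n\ge1$, $r\ge2$ and $m\ge1$,*

$$\inf_{\hat X}\ \sup_{\Pi_\kappa}\ \operatorname{Reg}(\hat X)\ \asymp\ m^{-q/(q+1)}\min\big\{1,\ \eta_0+\eta_1^{\gamma_1}+\eta_2^{\gamma_2}\big\}.\tag{10}$$

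*The predictor of Section 3 attains the upper bound. The lower bound holds already for centred Gaussian fields with Gaussian errors of known variance.*

**Corollary 3.** *The supremum of $\mathbb E\|X_0^*-X_0\|^2$ over $\Pi_\kappa$ is of order $m^{-q/(q+1)}$. Along any sequence of triples $(n,r,m)$, the minimax regret is of smaller order than this supremum if and only if*

$$\frac{n}{m^{\kappa/(2q+2)}\,(1+m/r)^2}\longrightarrow\infty .$$

In terms of the total number $nr$ of training measurements, this condition is weakest when $r\asymp m$. It then reads $nr\gg m^{1+\kappa/(2q+2)}$.

### 4.2. Examples and Comments

The case $m=r$ covers the reconstruction of the sampled fields themselves, each being predicted with the others as training data. It gives the two rates displayed in the introduction. For $q=2$ they read as follows.

| Model | Fields needed | Minimax regret beyond that threshold |
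|---|---|---|
| arbitrary covariance | $n\gg r^{1/3}$ | $n^{-2/3}\,r^{-4/9}$ |
| axial symmetry | $n\gg r^{1/6}$ | $n^{-10/13}\,r^{-7/13}$ |

The two exponents have different origins. Without symmetry, the hardest fields have about $\ell_*^2$ modes whose variance is comparable to the noise level $1/m$. Each mode carries a small unknown component of much higher frequency. Under axial symmetry there are too few such components to be decisive. The hardest fields then have many more modes, all far below the noise level and coupled within one frequency band.

**Remark 4.** An $L^2$ guarantee for the covariance cannot yield (10). Let $X$ be a centred Gaussian constant with variance $n^{-1/2}$, and let $m=r=n$. The estimate $\hat C=0$ has squared $L^2$ error $1/n$, the best rate in [2]. Its kriging regret is of order $n^{-1/2}$, whereas (10) is $o(n^{-3/4})$.

**Remark 5.** The predictor uses the parameters of the class. We do not address adaptation to $q$, non-uniform designs, or serial dependence.

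## 5. Proofs of Formal Statements

### 5.1. Preliminaries

We use the Marcinkiewicz–Zygmund inequality: for independent centred Hilbert-valued $\xi_i$ and $p\ge2$,

$$\Big\|\sum_i\xi_i\Big\|_p^2\lesssim\Big\|\sum_i|\xi_i|^2\Big\|_{p/2}\le\sum_i\|\xi_i\|_p^2 .\tag{11}$$

By (2) and (3), the projection estimator has risk $\lesssim\ell_0^2/m+\ell_0^{-2q}\asymp\ell_*^{-2q}=m^{-q/(q+1)}$. This proves the upper bound when $\delta>\delta_0$. Since that estimator is linear in $\mathbf W$, it also gives

$$\mathbb E\|X_0^*-X_0\|^2\lesssim\ell_*^{-2q}.\tag{12}$$

Until Section 5.6, assume $\delta\le\delta_0$, and put $t=2^A$ and $\rho=\ell_*^{-2q}\delta$. The definitions give

$$\ell\asymp t\ell_*,\quad \delta\asymp t^{-2q},\quad \rho\asymp\ell^{-2q},\quad m\rho=\ell_*^2\delta,\quad \eta_0\lesssim t^{-2q},\quad \eta_1+\eta_2\lesssim t^{-2q-\kappa}.\tag{13}$$

In particular, $\ell^\kappa\lesssim n$.

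In Lemmas 6–11 we condition on the first half of the sample. We write $X$ for $X-\hat\mu$ and $n$ for the size of the second half, which does not affect (13). The field $X$ is no longer centred, but its second-moment kernel is invariant, and

$$\mathbb E\|X\|^2_{\mathcal H_q}\le9M,\qquad\|\langle X,f\rangle\|_p\lesssim\|\langle X,f\rangle\|_2 .$$

By Minkowski's inequality, $\Upsilon=1+\|X\|_{\mathcal H_q}$ has bounded moments of every order. By (3), $\mathbb E[|W_{ij}|^p\mid X_i,U_{ij}]\lesssim\Upsilon_i^p$.

The matrix $R=\mathbb E\bar Y$ is the second-moment matrix of the coefficients of $P_\ell X$, so $R\in\mathcal G$. Put

$$\Sigma=R+I/m,\qquad\hat\Sigma=\hat R+I/m,\qquad\Delta=\hat R-R,$$

$$\mathcal J=\|\hat\Sigma^{-1/2}\Delta\Sigma^{-1/2}\|_F^2=\langle\hat\Sigma-\Sigma,\ \Sigma^{-1}-\hat\Sigma^{-1}\rangle .$$

### 5.2. From Regret to Stein's Loss

For fixed $\hat R$ and $\nu$, let $\mathcal E$ be the excess risk of $\hat R(\cdot,\mathbf U)[\hat R(\mathbf U,\mathbf U)+\operatorname{diag}\nu(\mathbf U)]^{-1}\mathbf W$ over the best predictor of $X$ that is linear in $\mathbf W$, without intercept.

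**Lemma 6.** *For every $\hat R\in\mathcal G$ and every $\nu$ with values in $[\sigma_0^2/2,2\sigma_1^2]$,*

$$\mathcal E\lesssim\min\big\{1,\ \mathcal J/m+\ell^{-2q}+\|\nu-\nu^*\|^2\big\},\qquad\text{where }\nu^*=\sigma^2-\operatorname{dg}(Q\Delta Q).$$

*Proof.* **Step 1: leaving one out.** Append an $(m+1)$th measurement of the same field to $\mathbf U$ and $\mathbf W$. Let $\Phi$ have rows $\phi(U_j)^T$, and put

$$H=\mathbb E[\mathbf W\mathbf W^T\mid\mathbf U],\qquad H_\ell=\Phi R\Phi^T+\sigma^2I,\qquad\hat H=\Phi\hat R\Phi^T+\operatorname{diag}\nu(\mathbf U).$$

These matrices dominate $\sigma_0^2I/2$, and their diagonals are bounded by (3) and (4). By block inversion, the residual from predicting $W_{m+1}$ with a working matrix $H'$ is

$$(H'^{-1}\mathbf W)_{m+1}\big/(H'^{-1})_{m+1,m+1},\qquad\text{and}\qquad 1/(H'^{-1})_{m+1,m+1}\le H'_{m+1,m+1}.\tag{14}$$

Let $e$ and $\hat e$ be the residuals for $H$ and $\hat H$. Then $\mathcal E=\mathbb E\hat e^2-\mathbb Ee^2$. Given $\mathbf U$, the variable $e$ is orthogonal to $W_1,\dots,W_m$, and hence to $\hat e-e$. Therefore $\mathcal E=\mathbb E(\hat e-e)^2\le\mathbb E(\hat e-ce)^2$ for any function $c$ of $\mathbf U$. Choose $c$ so that both terms have the denominator of $\hat e$. By exchangeability,

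$$\mathcal E\lesssim\mathbb E\big((\hat H^{-1}-H^{-1})\mathbf W\big)_{m+1}^2=\frac1{m+1}\,\mathbb E\|(\hat H^{-1}-H^{-1})H^{1/2}\|_F^2 .\tag{15}$$

Since $\operatorname{tr}H\lesssim m$, this gives $\mathcal E\lesssim1$.

**Step 2: truncation.** Let $F$, $F_\ell$ and $F_>$ be the operators from $L^2(\mathbb P)$ to $\mathbb R^{m+1}$ whose rows are the random variables $X(u)$, $P_\ell X(u)$ and $(X-P_\ell X)(u)$ at the design points. Then $H=FF^T+\sigma^2I$ and $H_\ell=F_\ell F_\ell^T+\sigma^2I$, and $\mathbb E\|F_>\|_F^2\lesssim m\ell^{-2q}$.

We have $H-H_\ell=F_\ell F_>^T+F_>F^T$, and both $H_\ell^{-1/2}F_\ell$ and $H^{-1/2}F$ are contractions. Hence

$$\|(H_\ell^{-1}-H^{-1})H^{1/2}\|_F=\|H_\ell^{-1}(H-H_\ell)H^{-1/2}\|_F\lesssim\|F_>\|_F .$$

Moreover $H\preceq2H_\ell+2F_>F_>^T$. Inserting $H_\ell^{-1}$ in (15) therefore yields

$$\mathcal E\lesssim\ell^{-2q}+m^{-1}\,\mathbb E\|\hat H^{-1/2}(\hat H-H_\ell)H_\ell^{-1/2}\|_F^2 .\tag{16}$$

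**Step 3: averaging over the design.** Write

$$\Sigma^{1/2}=R^{1/2}(R^{1/2}\Sigma^{-1/2})+m^{-1/2}(m^{-1/2}\Sigma^{-1/2}).$$

Both bracketed factors are contractions, and all the factors commute. Do the same for $\hat\Sigma^{1/2}$. Substituting in $\Delta=\hat\Sigma^{1/2}(\hat\Sigma^{-1/2}\Delta\Sigma^{-1/2})\Sigma^{1/2}$ gives

$$\Delta=\hat R^{1/2}\Xi_1R^{1/2}+m^{-1/2}\hat R^{1/2}\Xi_2+m^{-1/2}\Xi_3R^{1/2}+m^{-1}\Xi_4,\qquad\|\Xi_i\|_F^2\le\mathcal J.\tag{17}$$

Now $\hat H-H_\ell=\Phi\Delta\Phi^T+\operatorname{diag}(\nu(\mathbf U)-\sigma^2)$. The matrices $\hat H^{-1/2}\Phi\hat R^{1/2}$ and $H_\ell^{-1/2}\Phi R^{1/2}$ are contractions, and $\mathbb E\|\Phi\Xi\|_F^2=(m+1)\|\Xi\|_F^2$. So the first three terms of (17) contribute $\lesssim\mathcal J$ to the expectation in (16).

The off-diagonal entries of $m^{-1}\Phi\Xi_4\Phi^T$ contribute $\lesssim m^{-2}m(m+1)\mathcal J$. The diagonal entries, together with the nugget, contribute

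$$\lesssim m\,\|m^{-1}\operatorname{dg}\Xi_4+\nu-\sigma^2\|^2 .$$

It remains to show that $\|m^{-1}\operatorname{dg}\Xi_4-\operatorname{dg}(Q\Delta Q)\|^2\lesssim\mathcal J/m$.

**Step 4: the diagonal.** For any matrices $G$ and $\Xi$, Cauchy–Schwarz gives

$$\|\operatorname{dg}(G\Xi)\|^2\le\|\operatorname{dg}(GG^T)\|_\infty\|\Xi\|_F^2 .\tag{18}$$

Also, $\operatorname{dg}$ is unchanged by transposition. Apply (18) with $G=I-Q$ to $\Xi_4-Q\Xi_4Q=(I-Q)\Xi_4+Q\Xi_4(I-Q)$. By (2),

$$\|m^{-1}\operatorname{dg}(\Xi_4-Q\Xi_4Q)\|^2\lesssim m^{-2}\ell'^2\mathcal J\lesssim\mathcal J/m .$$

Next, $Q\Delta Q-m^{-1}Q\Xi_4Q$ consists of the first three terms of (17), multiplied by $Q$ on both sides. Apply (18) with $G=Q\hat R^{1/2}$ or $G=QR^{1/2}$, and use (4). The second and third terms give $\lesssim\mathcal J/m$. The first gives $\lesssim\mathcal J\|QRQ\|_{\rm op}\lesssim\mathcal J\ell'^{-2q}\le\mathcal J/m$. ∎

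### 5.3. The Whitened Noise

Let $\Sigma=LL^T$ be the Cholesky factorisation. The matrix $L$ is lower triangular and block diagonal over sectors, and $\|L^{-1}\|_{\rm op}^2\le m$. For $0\le a\le A$, *shell $a$* consists of the degrees in $[\ell_{a-1},\ell_a)$, where $\ell_{-1}=0$. Subscripts $ab$ denote blocks of a matrix with respect to shells.

**Lemma 7.** *If $G\in\mathcal G$ and $G\preceq2\Sigma$, then $\operatorname{tr}(L^{-1}GL^{-T})_{aa}\lesssim\ell_*^2\,2^{-2qa}$.*

*Proof.* For $a=0$ the trace is at most $2\ell_0^2$. For $a\ge1$, split the coordinates into degrees below $\ell_{a-1}$ (index 1) and the rest (index 2). Write $G=FF^T$. The second block of rows of $L^{-1}F$ is $L_{22}^{-1}(F_2-L_{21}L_{11}^{-1}F_1)$.

The Schur complement $L_{22}L_{22}^T$ dominates $I/m$. Also $\|L_{11}^{-1}F_1\|_{\rm op}^2\le2$, and $\|L_{21}\|_F^2=\operatorname{tr}(R_{21}\Sigma_{11}^{-1}R_{12})\le\operatorname{tr}R_{22}$. The squared Frobenius norm of that block is therefore at most

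$$2m(\operatorname{tr}G_{22}+2\operatorname{tr}R_{22})\lesssim m\,\ell_{a-1}^{-2q}\lesssim\ell_*^2\,2^{-2qa}.\qquad∎$$

Put $\psi=L^{-1}\phi$, $\mathbf x=L^{-1}(\langle X,\phi_k\rangle)_k$ and $\tilde R=\mathbb E\mathbf x\mathbf x^T\preceq I$. Lemma 7 applies to $\tilde R=L^{-1}RL^{-T}$.

Consider one training field, and partition its measurements into sets of sizes $\lfloor r/2\rfloor$ and $\lceil r/2\rceil$. Let $\mathbf e$ and $\mathbf e'$ be the averages of $W_j\psi(U_j)-\mathbf x$ over the two sets. Given $X$, they are independent and centred. Writing "avg" for the average over all such partitions,

$$L^{-1}(Y_i-R)L^{-T}=(\mathbf x\mathbf x^T-\tilde R)+\operatorname{avg}(\mathbf x\mathbf e'^T+\mathbf e\mathbf x^T)+\operatorname{avg}(\mathbf e\mathbf e'^T).\tag{19}$$

Average (19) over $i$, and delete all entries that link different sectors. Call the result $Z=Z^{(0)}+Z^{(1)}+Z^{(2)}$. All three parts are symmetric.

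For a unit vector $v$ we have $\|v^T\psi\|^2\le m$. By triangularity and (2), the coordinates of $\psi(u)$ of degree less than $\ell_a$ have squared norm at most $m\ell_a^2$. Let $\mathcal K$ be a set of such coordinates within one sector, and put $\zeta=m\ell^2r^{-3/2}$. Then

$$\begin{aligned}
\mathbb E[(v^T\mathbf e)^2\mid X]&\lesssim\Upsilon^2\,m/r,\\
\mathbb E[|\mathbf e_{\mathcal K}|^4\mid X]&\lesssim\Upsilon^4(m/r)^2\,\ell_a^{2\kappa}\,(1+\ell^{2-\kappa}/r),\\
\big\||\mathbf e_{\mathcal K}|^2\big\|_p&\lesssim m\ell^\kappa/r+\zeta ,
\end{aligned}\tag{20}$$

and likewise for $\mathbf e'$. The first line is a variance calculation. For the second, expand the fourth power. Given $X$, a summand has second moment $\lesssim\Upsilon^2m\ell_a^\kappa$ and fourth moment $\lesssim\Upsilon^4m^2\ell_a^{2+\kappa}$. For the third, apply (11) conditionally on $X$, first to the summands and then to their centred squared norms.

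**Lemma 8.** *We have $\mathbb E\|Z^{(0)}+Z^{(1)}\|_F^2\lesssim\ell_*^2\delta$. For $b\le a$,*

$$\mathbb E\|Z^{(2)}_{ab}\|_F^2\lesssim\ell_*^2\,\eta_2\,2^{\kappa a+2b},\qquad\mathbb E\|Z^{(2)}_{ab}\|_{S_4}^4\lesssim\ell_*^2\,\eta_2^2\,2^{2\kappa a+2b}.$$

*Proof.* By moment equivalence, the entry $(j,k)$ of $Z^{(0)}$ has variance $\lesssim\tilde R_{jj}\tilde R_{kk}/n$. A coordinate in shell $a$ shares its sector with at most $2\ell_a^\kappa$ coordinates in shells $0,\dots,a$. Since $\tilde R_{jj}\le1$ and $2q>\kappa$, Lemma 7 gives

$$\mathbb E\|Z^{(0)}\|_F^2\lesssim n^{-1}\sum_a\ell_a^\kappa\,\ell_*^2\,2^{-2qa}\lesssim\ell_*^2\eta_0 .$$

By (20), $\mathbb E[\mathbf x_j^2\mathbf e_k^2]\lesssim\tilde R_{jj}\,m/r$. Hence, by (13),

$$\mathbb E\|Z^{(1)}\|_F^2\lesssim\frac{m}{nr}\,\ell^\kappa\operatorname{tr}\tilde R\lesssim\ell_*^2\,t^\kappa\eta_1\lesssim\ell_*^2\delta .$$

Next fix a sector, and let $V_i$ be its $(a,b)$ block in the last term of (19). This block has $\lesssim\ell_a^\kappa$ rows and $\lesssim\ell_b^\kappa$ columns, and at most $\ell_b^{2-\kappa}$ sectors contribute. By (20) and Jensen's inequality, $\mathbb E(v^TV_iv')^2\lesssim(m/r)^2$ for unit vectors $v,v'$. This proves the Frobenius bound.

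Expand the trace of the fourth power, and use $\operatorname{tr}(G^2)\le\|G\|_F^2$ for the crossing pairing. This gives

$$\mathbb E\Big\|\sum_iV_i\Big\|_{S_4}^4\le n\,\mathbb E\|V_1\|_F^4+n^2\|\mathbb EV_1V_1^T\|_F^2+2n^2\|\mathbb EV_1^TV_1\|_F^2 .$$

The matrices $\mathbb EV_1V_1^T$ and $\mathbb EV_1^TV_1$ have operator norms $\lesssim(m/r)^2\ell_b^\kappa$ and $\lesssim(m/r)^2\ell_a^\kappa$. Using (20) for the first term, the right side is

$$\lesssim n^2(m/r)^4\,\ell_a^{2\kappa}\ell_b^\kappa\Big[1+\frac{\ell^\kappa}n\Big(1+\frac{\ell^{2-\kappa}}r\Big)^2\Big].$$

The bracket is bounded. Indeed $\ell^\kappa\lesssim n$, and for $\kappa=1$ we have $\ell^3/(nr^2)\asymp t^3\eta_2\,\ell_*^2/m^2\lesssim1$ by (13). Divide by $n^4$ and sum over sectors. ∎

**Lemma 9.** *If $\delta_0$ is small enough, the event $\mathcal A=\{Z\succeq-I/2\}$ satisfies $\mathbb P(\mathcal A^c)\lesssim\rho$.*

*Proof.* There are at most $\ell$ sectors, so it suffices to obtain failure probability $\lesssim\ell^{-2q-1}$ in each. Fix a sector, and let $Z_i$ be the restriction of (19) to it. Put $K=2\ell^\kappa$, $s=1+m/r$ and $\lambda=6K/n$. By (13),

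$$\lambda s^2\lesssim t^{\kappa-2q}\lesssim\delta_0^{1-1/q},\qquad\lambda\zeta\asymp t^{\kappa+2}\ell_*^2\sqrt{\eta_1\eta_2/m}\lesssim t^{2-2q}\ell_*^{1-q}\lesssim\ell^{1-q}.\tag{21}$$

Define $g_i(\theta)=\theta^TZ_i\theta-\operatorname{tr}Z_i/K$. It is centred. By (19) and (20), $\mathbb Eg_i(\theta)^2\lesssim s^2(1+|\theta|^4)$.

We also need a one-sided bound. With $T_i=r^{-1}\sum_jW_{ij}^2\phi(U_{ij})\phi(U_{ij})^T$, we have $Y_i\succeq-T_i/(r-1)$. Hence

$$g_i(\theta)\ge-\omega_i(1+|\theta|^2),\qquad\omega_i=1+\frac m{r-1}\|T_i\|_{\rm op}+\frac{|\operatorname{tr}Z_i|}K .$$

The conditional mean $\mathbb E[T_i\mid X_i]$ has operator norm $\lesssim\Upsilon_i^2$. By (2) and (11), the Frobenius norm of $T_i-\mathbb E[T_i\mid X_i]$ has $L^p$ norm $\lesssim\ell^2/\sqrt r$. The last line of (20) controls the trace. Thus $\|\omega_i\|_p\lesssim s+\zeta$ for every $p$.

Let $\chi(z)=\max(z,-1)$. Since $e^{-\chi(z)}\le1-z+z^2$ for all real $z$, there is a constant $c$ such that

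$$f_i(\theta)=-\chi(\lambda g_i(\theta))-c\lambda^2s^2(1+|\theta|^4)$$

satisfies $\mathbb Ee^{f_i(\theta)}\le1$. Let $\pi_v=N(v,I/K)$ on the sector. By Markov's inequality, $\int\exp(\sum_if_i)\,d\pi_0\le e^K$ with probability at least $1-e^{-K}$. On this event, the Donsker–Varadhan inequality gives, for all unit $v$,

$$\int\sum_if_i\,d\pi_v\le\mathrm{KL}(\pi_v\,\|\,\pi_0)+K=3K/2 .$$

Now $\int g_i\,d\pi_v=v^TZ_iv$, and all moments of $|\theta|$ under $\pi_v$ are bounded. Also $-z=-\chi(z)+(-z-1)_+$, and $(y-1)_+\le y^p$ for $y\ge0$. Dividing by $n\lambda$, we obtain for any $p\ge2$ and all unit $v$

$$-v^TZv\le\frac14+c'\lambda s^2+\frac{c_p}n\sum_i\lambda^{p-1}\omega_i^p .$$

For small $\delta_0$, the second term is at most $1/8$. It remains to bound the third by $1/8$.

If $\zeta\le s$, take $p=2$. The third term then has mean $\lesssim\lambda s^2$, which is at most $1/16$ for small $\delta_0$. By (11), its fluctuation is $\lesssim n^{-1/2}\lesssim\ell^{-1/2}$ in every $L^{p'}$. Apply Markov's inequality with $p'=4q+2$.

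If $\zeta>s$, the third term has mean $\lesssim\lambda\zeta^2(\lambda\zeta)^{p-2}\lesssim\ell^{4-(p-2)(q-1)}$, by (21) and $\zeta\le s\ell^2$. Take $p$ large and apply Markov's inequality. ∎

### 5.4. The Covariance and Nugget Estimators

**Lemma 10.** $\mathbb E[\mathcal J\mathbf 1_{\mathcal A}]\lesssim m\rho$.

*Proof.* The matrix $\Sigma^{-1}$ is feasible in the convex form of (7). First-order optimality at $\hat\Sigma^{-1}$ gives $\langle\bar Y+I/m-\hat\Sigma,\ \Sigma^{-1}-\hat\Sigma^{-1}\rangle\ge0$. Let $B=L^T\hat\Sigma^{-1}L$, which is block diagonal over sectors, and let $b_i$ be its eigenvalues. The inequality becomes

$$\mathcal J=\sum_i\frac{(1-b_i)^2}{b_i}\le\langle Z,I-B\rangle .$$

Put $\Gamma=(I-B)(I+B)^{-1}$. Then $I-B=2\Gamma-(I-B)^2(I+B)^{-1}$. The last matrix is positive semi-definite with trace at most $\mathcal J$. So on $\mathcal A$ we have $\mathcal J\le2\langle Z,\Gamma\rangle+\mathcal J/2$. Since $(1+b_i)^2\ge4b_i$, we also have $4\|\Gamma\|_F^2\le\mathcal J$. Therefore, on $\mathcal A$,

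$$\mathcal J\le8\langle Z,\Gamma\rangle-4\|\Gamma\|_F^2 .\tag{22}$$

The midpoint $(\Sigma^{-1}+\hat\Sigma^{-1})/2$ is feasible. It therefore equals $(G+I/m)^{-1}$ for some $G\in\mathcal G$, and $G\preceq2\Sigma$. Direct calculation gives $\Gamma=L^{-1}GL^{-T}-\tilde R$.

For a positive semi-definite matrix, the nuclear norm of block $(a,b)$ is at most the geometric mean of the traces of blocks $(a,a)$ and $(b,b)$. Lemma 7 thus gives the deterministic bound

$$\|\Gamma_{ab}\|_{S_1}\lesssim\ell_*^2\,2^{-q(a+b)} .$$

Use half of the quadratic term in (22) against $Z^{(0)}+Z^{(1)}$. By Lemma 8, this part contributes $\lesssim\ell_*^2\delta$ in expectation.

Use the other half against $Z^{(2)}$, block by block. Hölder's inequality gives

$$\langle Z^{(2)}_{ab},\Gamma_{ab}\rangle\le\|Z^{(2)}_{ab}\|_{S_4}\|\Gamma_{ab}\|_{S_1}^{1/2}\|\Gamma_{ab}\|_F^{1/2}.$$

Maximising over $\|\Gamma_{ab}\|_F$, in this bound and in the Cauchy–Schwarz bound, we get

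$$8\langle Z^{(2)}_{ab},\Gamma_{ab}\rangle-2\|\Gamma_{ab}\|_F^2\lesssim\min\Big\{\|Z^{(2)}_{ab}\|_F^2,\ \|Z^{(2)}_{ab}\|_{S_4}^{4/3}\big(\ell_*^2\,2^{-q(a+b)}\big)^{2/3}\Big\}.$$

By Lemma 8, Jensen's inequality and symmetry, it now suffices to prove

$$\sum_{0\le b\le a\le A}\min\Big\{\eta_2\,2^{\kappa a+2b},\ \big(\eta_2^2\,2^{(2\kappa-2q)a+(2-2q)b}\big)^{1/3}\Big\}\lesssim\delta .\tag{23}$$

*Case $\kappa=2$.* Put $\theta=4^{a-A}$ and $z=\theta4^b$. By (13), $\eta_2\lesssim\delta4^{-A}$ and $\delta\asymp4^{-qA}$. So the summand is $\lesssim\delta\min\{z,\ \theta^{1/3}z^{(1-q)/3}\}$. For fixed $a$, the sum over $b$ is bounded by two geometric series, and is $\lesssim\delta\,\theta^{1/(q+2)}$. Summing over $a\le A$ gives (23).

*Case $\kappa=1$.* Put $\theta=2^{b-a}$ and $z=2^{a+b}$. The summand is $\min\{\eta_2\,\theta^{1/2}z^{3/2},\ \eta_2^{2/3}z^{(2-2q)/3}\}$. The two expressions agree at $z=(\eta_2^2\theta^3)^{-1/(4q+5)}$. For fixed $\theta$, the sum over $z$ is therefore

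$$\lesssim\eta_2^{(4q+2)/(4q+5)}\,\theta^{(2q-2)/(4q+5)} .$$

Summing over $\theta=1,\frac12,\frac14,\dots$ gives (23), because $q>1$. ∎

**Lemma 11.** $\mathbb E\|\nu-\nu^*\|^2\lesssim\rho$.

*Proof.* By (4) and the choice of $\ell'$, both $\operatorname{dg}(QRQ)$ and $\operatorname{dg}(Q\hat RQ)$ take values in $[0,\sigma_0^2/2]$. So $\nu^*$ takes values in the clipping interval, and

$$\|\nu-\nu^*\|\le\|\hat N-N\|,\qquad N=\sigma^2+\operatorname{dg}(QRQ).$$

The function $N$ lies in the range of $\mathcal T$.

Write $\hat N$ as the average of the contributions $\hat N_i$ of the individual fields. Let $X_Q$ be the part of $P_\ell X$ of degree at least $\ell'$. Then

$$\mathbb E[\hat N_i\mid X_i=X]=\sigma^2+\mathcal T\big(X^2-(P_\ell X)^2\big)+\mathcal T(X_Q^2),\qquad\mathbb E\,\mathcal T(X_Q^2)=\operatorname{dg}(QRQ).$$

By (3), $\|X^2-(P_\ell X)^2\|\lesssim\Upsilon^2\ell^{-q}$ and $\|X_Q^2\|\lesssim\Upsilon^2\ell'^{-q}$. The conditional means therefore contribute $\lesssim\ell^{-2q}+(nm)^{-1}\lesssim\rho$.

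For the conditional variance, fix a unit vector $g$ in the range of $\mathcal T$. Put $M_g=\int g\,\phi\phi^T$ and $G=M_g-QM_gQ$. Then

$$\langle\hat N_i,g\rangle=r^{-1}\sum_jW_{ij}^2\,g(U_{ij})-\langle Y_i,G\rangle .$$

Given $X_i$, the first term has variance $\lesssim\Upsilon^4/r$. The second is a U-statistic with variance $\lesssim\Upsilon^2|G\mathbf c|^2/r+\Upsilon^4\|G\|_F^2/r^2$, where $\mathbf c$ is the coefficient vector of $P_\ell X$. Here $|G\mathbf c|\le\|gP_\ell X\|+\|gX_Q\|\lesssim\Upsilon$. Also, by (2),

$$\|G\|_F^2\le4\|(I-Q)M_g\|_F^2\le4\sum_{\deg k<\ell'}\|g\phi_k\|^2=4\ell'^2\lesssim m .$$

Sum over an orthonormal basis of the range of $\mathcal T$. The conditional variances contribute

$$\lesssim\frac{\ell^\kappa}{nr}\Big(1+\frac mr\Big)\asymp\frac{t^\kappa(\eta_1+\eta_2)}m\lesssim\rho .\qquad∎$$

### 5.5. Proof of the Upper Bound in Theorem 2

Lemmas 6, 9, 10 and 11 give, uniformly in $\hat\mu$,

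$$\mathbb E\,\mathcal E\lesssim\mathbb P(\mathcal A^c)+\mathbb E[\mathcal J\mathbf 1_{\mathcal A}]/m+\ell^{-2q}+\mathbb E\|\nu-\nu^*\|^2\lesssim\rho .$$

We now return to the original field and account for the mean. Let

$$\mathcal Rf=f-C(\cdot,\mathbf U)[C(\mathbf U,\mathbf U)+\sigma^2I]^{-1}f(\mathbf U).$$

One linear predictor of $X_0-\hat\mu$ applies the weights of (5) to $\mathbf W-\hat\mu(\mathbf U)$. Its risk exceeds that of $X_0^*$ by $\mathbb E\|\mathcal R(\mu-\hat\mu)\|^2$. The best linear predictor does at least as well, so

$$\operatorname{Reg}(\hat X)\le\mathbb E\,\mathcal E+\mathbb E\|\mathcal R(\mu-\hat\mu)\|^2 .$$

Let $\bar X$ be the average of the latent fields of the first half, projected onto invariant functions. This projection commutes with $C$. So $\bar X-\mu$ is centred, with covariance operator $\preceq3C/n$. By (12),

$$\mathbb E\|\mathcal R(\mu-\bar X)\|^2\le\frac3n\,\mathbb E\|\mathcal R(X_0-\mu)\|^2\le\frac3n\,\mathbb E\|X_0^*-X_0\|^2\lesssim\rho .$$

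For a fixed function $f$, formula (14) with the true covariance and exchangeability give $\mathbb E\|\mathcal Rf\|^2\lesssim\|f\|^2$. It remains to bound $\mathbb E\|\hat\mu-\bar X\|^2$.

Given the fields, $\tilde\mu$ has mean $\mathcal T\bar X$. Hence $\mathbb E\|\tilde\mu-\bar X\|^2\lesssim\ell^\kappa/(nr)+\ell^{-2q}\lesssim\rho$. If $\|\bar X-\mu\|_{\mathcal H_q}\le\sqrt M$, then $\bar X$ lies in the ball defining $\hat\mu$, and $\|\hat\mu-\bar X\|\le\|\tilde\mu-\bar X\|$. Otherwise $\|\hat\mu-\bar X\|^2\lesssim\|\bar X-\mu\|_{\mathcal H_q}^{4q}$. By (11), the latter has mean $\lesssim n^{-2q}\lesssim\ell^{-2q}\asymp\rho$. ∎

### 5.6. Proof of the Lower Bound in Theorem 2

**Step 1: a Gaussian family.** Take integers $\ell_-\ge\ell_*$ and $\ell_+\ge2\ell_-$. Let $j$ range over harmonics of degree less than $\ell_-$, and $k$ over those of degree in $[\ell_-,\ell_+)$. Let $\mathcal M$ be the set of all pairs $(k,j)$ if $\kappa=2$, and the set of pairs with the same signed order if $\kappa=1$. Thus $|\mathcal M|\asymp\ell_-^2\ell_+^\kappa$. For a small constant $c_0\le1$, put

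$$\lambda=c_0\,\ell_-^{-2q-2},\qquad\beta^2=\lambda\,\ell_-^{2q}\,\ell_+^{-2q-\kappa}.$$

Take $\lambda'=0$. When $\ell_+=2\ell_-$, we also allow $\lambda'=\lambda$. Until $c_0$ is fixed, implied constants do not depend on it.

Let $\theta=(\theta_{kj})$ be supported on $\mathcal M$. For $\kappa=1$, tie together the two entries that differ only in the sign of the order. Give the free parameters independent priors with density $\beta^{-1}\cos^2(\pi z/(2\beta))$ on $[-\beta,\beta]$. With independent standard normal $\xi_j$ and $\xi'_k$, define

$$X=\sum_j\xi_jf_j+\sqrt{\lambda'}\sum_k\xi'_k\phi_k,\qquad f_j=\sqrt\lambda\,\phi_j+\sum_k\theta_{kj}\phi_k .$$

The errors are $N(0,\sigma_0^2)$. For $\kappa=1$, the matrix $\theta$ intertwines the axial rotations, so the covariance is invariant. For every $\theta$,

$$\mathbb E_\theta\|X\|_{\mathcal H_q}^2\lesssim\lambda\ell_-^{2q+2}+\beta^2|\mathcal M|\ell_+^{2q}+\lambda'\ell_+^{2q+2}\lesssim c_0 .$$

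Hence the model lies in $\Pi_\kappa$ for small $c_0$, and $C(u,u)\lesssim1$. Note also that $m\lambda\le c_0$ and $\lambda\ell_-^2\le c_0$. Below, $\mathbb E$ includes the prior.

**Step 2: the information in one field.** Consider a field measured at $d$ points, with conditional covariance matrix $H$. Let $\boldsymbol\phi_k,\mathbf f_j\in\mathbb R^d$ be the sampled values of $\phi_k$ and $f_j$. Since $\partial H/\partial\theta_{kj}=\boldsymbol\phi_k\mathbf f_j^T+\mathbf f_j\boldsymbol\phi_k^T$, the Fisher information for $\theta_{kj}$ given the design is

$$\tfrac12\big\|H^{-1/2}(\partial H/\partial\theta_{kj})H^{-1/2}\big\|_F^2\le2\,|H^{-1/2}\boldsymbol\phi_k|^2\,|H^{-1/2}\mathbf f_j|^2 .\tag{24}$$

For a tied parameter, it is at most twice the sum of the two corresponding bounds. We claim that

$$\mathbb E\sum_{\mathcal M}|\boldsymbol\phi_k|^2|\mathbf f_j|^2\lesssim d^2\lambda|\mathcal M| .\tag{25}$$

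First, by (2), the prior mean of $\sum_jf_j(u)^2$ is at most $\lambda\ell_-^2+\beta^2\ell_-^\kappa\ell_+^2\le2\lambda\ell_-^2$ for every $u$. It is therefore enough to show that the function $\max_j\sum_{k:(k,j)\in\mathcal M}\phi_k^2$ has integral $\lesssim\ell_+^\kappa$. For $\kappa=2$, this follows from (2).

For $\kappa=1$, let $\vartheta$ be the colatitude. Let $g(\vartheta)$ be a combination, of unit norm, of associated Legendre functions of one order and of degree less than $\ell_+$. Then $g^2\sin\vartheta$ is a trigonometric polynomial of degree less than $2\ell_+$ with bounded $L^1$ norm. Bounding each of its Fourier coefficients gives $g^2\sin\vartheta\lesssim\ell_+$. Taking the supremum over $g$ shows that the function above is $\lesssim\ell_+/\sin\vartheta$. As $1/\sin\vartheta$ is integrable on the sphere, (25) follows.

We also have $|H^{-1/2}\mathbf f_j|\le1$, $|H^{-1/2}\boldsymbol\phi_k|^2\le1/\lambda'$ and $\mathbb E|\boldsymbol\phi_k|^2=d$. So the expected sum of (24) over $\mathcal M$ is

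$$\lesssim|\mathcal M|\min\{d,\ d^2\lambda,\ 1/\lambda'\}.\tag{26}$$

**Step 3: a van Trees argument.** Let $x=\theta\xi+\sqrt{\lambda'}\,\xi'$ be the vector of coefficients $\langle X_0,\phi_k\rangle$. Let $\hat x$ and $x^*$ be the corresponding coefficients of $\hat X$ and $X_0^*$. By Gaussianity, $X_0^*$ is the conditional mean of $X_0$ given $\theta$ and all the data. Therefore

$$\sup_{\Pi_\kappa}\operatorname{Reg}(\hat X)\ge\mathbb E|\hat x-x^*|^2 ,$$

and we may assume that the right side is finite.

Put $h_j=m^{-1/2}\sum_{l\le m}W_{0l}\,\phi_j(U_{0l})$. Then $\mathbb E_\theta[h\mid X_0]=\sqrt{m\lambda}\,\xi$, and so

$$\mathbb E_\theta[hx^T]=\sqrt{m\lambda}\,\theta^T,\qquad\mathbb E_\theta[hh^T]\preceq cI\tag{27}$$

for a constant $c$.

For $(k,j)\in\mathcal M$, let $S_{kj}$ be the derivative of the log joint density of $(\theta,\text{data})$ with respect to the free parameter occupying that entry. Put $S_{kj}=0$ elsewhere. Write $S=S^{\rm pr}+S^{\rm tr}+S^{\rm new}$ for the contributions of the prior, the training fields and the new field.

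The prior density vanishes at the endpoints, so $\mathbb E[S\mid\text{data}]=0$. Hence $\mathbb E[\hat x\cdot Sh]=0$. Since $Sh$ is a function of $\theta$ and the data, $\mathbb E[x^*\cdot Sh]=\mathbb E[x\cdot Sh]$. Cauchy–Schwarz now gives

$$\mathbb E|\hat x-x^*|^2\ge\frac{(\mathbb E[x\cdot Sh])^2}{\mathbb E|Sh|^2}.\tag{28}$$

For the prior term, (27) and integration by parts give

$$\mathbb E[x\cdot S^{\rm pr}h]=-\sqrt{m\lambda}\,|\mathcal M|,\qquad\mathbb E|S^{\rm pr}h|^2\lesssim|\mathcal M|/\beta^2 .$$

Given $\theta$, the training score is centred and independent of the new field. By (26) and (27),

$$\mathbb E[x\cdot S^{\rm tr}h]=0,\qquad\mathbb E|S^{\rm tr}h|^2\lesssim n|\mathcal M|\min\{r,\ r^2\lambda,\ 1/\lambda'\}.$$

For the last term, let $S_k^{\rm new}$ be row $k$ of $S^{\rm new}$. Let $h^{(k)}$ be the subvector of $h$ indexed by $\{j:(k,j)\in\mathcal M\}$, which has at most $\ell_-^\kappa$ entries. Given $(\theta,\mathbf U)$, both are polynomials of degree at most two in a Gaussian vector. For such polynomials the fourth moment is at most a constant times the squared second moment. Hence

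$$\mathbb E[(S^{\rm new}h)_k^2\mid\theta,\mathbf U]\lesssim\mathbb E[|S_k^{\rm new}|^2\mid\theta,\mathbf U]\ \mathbb E[|h^{(k)}|^2\mid\theta,\mathbf U].$$

By (24), the first factor is bounded by a sum of terms $|\boldsymbol\phi_{k'}|^2|\mathbf f_{j'}|^2$. Expand these into nonnegative terms, each involving at most two design points. Given $\theta$ and any two design points, $|h^{(k)}|^2$ has mean $\lesssim\ell_-^\kappa+\ell_-^2/m$. Here the two fixed summands are bounded using (2), and the others as in (27). So (25) gives

$$\mathbb E|S^{\rm new}h|^2\lesssim(\ell_-^\kappa+\ell_-^2/m)\,m^2\lambda|\mathcal M|\lesssim c_0\,m\,\ell_-^\kappa|\mathcal M| .$$

This is $\lesssim|\mathcal M|/\beta^2$, because $m\ell_-^\kappa\beta^2\le m\lambda\le1$. Moreover $\mathbb E|x|^2\lesssim\lambda\ell_-^2$, and so

$$|\mathbb E[x\cdot S^{\rm new}h]|\lesssim\big(c_0\,m\lambda\,\ell_-^{2+\kappa}|\mathcal M|\big)^{1/2}\lesssim\sqrt{c_0}\,\sqrt{m\lambda}\,|\mathcal M| .$$

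Fix $c_0$ so that this term is at most $\frac12\sqrt{m\lambda}\,|\mathcal M|$. Then (28) yields

$$\sup_{\Pi_\kappa}\operatorname{Reg}(\hat X)\gtrsim\frac{m\lambda\,|\mathcal M|}{\beta^{-2}+n\min\{r,\ r^2\lambda,\ 1/\lambda'\}} .\tag{29}$$

**Step 4: choice of scales.** Taking $\ell_-=\lceil\ell_*\rceil$, $\ell_+=2\ell_-$ and $\lambda'=\lambda$ in (29) gives the lower bound $\ell_*^{-2q}\min(1,\eta_0)$.

Now take $\lambda'=0$, $\ell_-\asymp y\ell_*$ and $\ell_+\asymp z\ell_*$, where $1\le y\le z$. Then (29) is at least a constant times

$$\ell_*^{-2q}\,y^{-2q-2}\min\big\{z^{-2q},\ y^2z^\kappa\max(\eta_1,\ y^{2q+2}\eta_2)\big\}.$$

With $\eta=\max(\eta_1,\eta_2)$, the choice $y=1$ and $z=\max(1,\eta^{-1/(2q+\kappa)})$ gives $\ell_*^{-2q}\min(1,\eta^{\gamma_1})$. For $\kappa=1$, the choice $y=z=\max(1,\eta_2^{-1/(4q+5)})$ gives $\ell_*^{-2q}\min(1,\eta_2^{\gamma_2})$. The largest of these bounds is of the order stated in (10). ∎

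### 5.7. Proof of Corollary 3

The upper bound on the risk of $X_0^*$ is (12). For the lower bound, take the isotropic field of Section 5.6 with $\theta=0$, $\lambda'=0$ and $\ell_-=\ell_0$. Its coefficients have posterior covariance $(I/\lambda+\Phi^T\Phi/\sigma_0^2)^{-1}$, where $\Phi$ is the $m\times\ell_0^2$ design matrix. By (2), $\operatorname{tr}\Phi^T\Phi=m\ell_0^2$. By Jensen's inequality, the trace of the posterior covariance is at least

$$\frac{\ell_0^2}{1/\lambda+m/\sigma_0^2}\asymp m^{-q/(q+1)} .$$

Finally, $\eta_1^2=\eta_0\eta_2$. So $\delta\to0$ if and only if $\eta_0+\eta_2\to0$, which is the stated condition. ∎
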